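\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\title{Averaging lemmas with a force term:\\ a counterexample and short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of a paper by Berthelin and Junca asserts that velocity
averages still gain $\alpha/2$ derivatives in $L^2$ when a force is added to
the transport operator, $\alpha$ being the non degeneracy exponent. We show that
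it is false as stated, even for a constant force, so that it has no proof at
full strength. We then give short proofs of corrected statements. For
$\alpha<1$, the gain is $\alpha/3$ with a $C^2$ velocity field and any $C^1$
force. It is $\frac{\alpha}{2}\frac{r}{r+1}$ with $C^r$ coefficients if the
force depends only on the velocity. Both exponents are optimal in these classes.
We also reprove, at full strength, the second theorem of Berthelin and Junca,
and we recover half a derivative for velocity fields of full rank.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Un contre-exemple montre que le lemme de moyenne $H^{\alpha/2}$ de Berthelin et
Junca est faux tel qu'il est \'enonc\'e, m\^eme si la force est constante. Nous
en d\'emontrons bri\`evement des versions corrig\'ees, dont les exposants sont
optimaux dans les classes consid\'er\'ees.
\end{abstract}

\newpage
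\tableofcontents

%=====================================================================
\section{Introduction}

An averaging lemma measures the smoothness in $(t,x)\in\R\times\R^N$ of
\[
\rho_\psi(t,x)=\int_{\R^M}f(t,x,v)\psi(v)\,dv
\]
when $f$ solves a kinetic equation. Here the equation is
\begin{equation}\label{eq}
\partial_tf+a(v)\cdot\nabla_xf+F(t,x,v)\cdot\nabla_vf=g,
\qquad f,g\in L^2(\R\times\R^N\times\R^M).
\end{equation}
We write $X=(t,x)$ and $b(v)=(1,a(v))$. The usual non degeneracy condition, with
exponent $0<\alpha\le1$, asks that $\supp\psi\subset[-A,A]^M$ and
\begin{equation}\label{ND}
\meas\{v\in[-A,A]^M;\ |b(v)\cdot\sigma|<\eps\}\le C\eps^\alpha
\quad\text{for all }\sigma\in S^N,\ \eps>0.
\end{equation}
For $F=0$, it implies $\rho_\psi\in H^{\alpha/2}$, by Golse, Lions, Perthame and
Sentis \cite{GLPS}. For $F\neq0$, one can move the force to the right-hand side
and use the theorem of DiPerna, Lions and Meyer \cite{DLM} (see also
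\cite{Bez}), which gives $H^{\alpha/4}_{loc}$. The main theorem of Berthelin and
Junca says that this loss can be avoided entirely.

\medskip
\noindent{\bf Statement [Berthelin, Junca {\cite[Theorem 1]{BJ}}].}
{\it If $a,F\in C^{N+3}$, $\psi\in C^{N+2}_c$, and \eqref{eq}, \eqref{ND} hold,
then $\rho_\psi\in H^{\alpha/2}_{loc}$.}
\medskip

Our aim was a simpler proof of this statement. There is none, because the
statement is false. Take $N=1$, $M=2$ and
\begin{equation}\label{example}
a(v)=v_2^{10}\cos(v_1/v_2),\qquad F=(1,0).
\end{equation}
Then $a\in C^4$ and \eqref{ND} holds with $\alpha=1/10$, so the statement
predicts $H^{1/20}_{loc}$. Yet for every $s>1/22$ there is a solution with
$\rho_\psi\notin H^s_{loc}$. This is a case of the following obstruction.

\begin{Th}[Counterexample]\label{Tcounter}
Let $N,r\ge1$ be integers, $0<\alpha\le1$ and $s>\frac\alpha2\frac r{r+1}$.
There exist $M$, a field $a\in C^r(\R^M,\R^N)$, a constant force $F$,
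$\psi\in C_c^\infty(\R^M)$ and compactly supported $f,g$ such that \eqref{eq}
and \eqref{ND} hold, but $\rho_\psi\notin H^s_{loc}$.
\end{Th}

\begin{Rk}
With $r=N+3$ and $s=\alpha/2$, this contradicts Theorem 1 of \cite{BJ}, and also
the case $p=2$ of Theorem 4 there. The faulty step is in
\cite[Section 2]{BJ}. The force is removed by a change of variables
$v=V_0(X,w)$, and the new field $b(V_0(X,w))$ is called $\tilde b_0(w)$. This
field depends on $X$, whereas the averaging lemma applied to it requires a field
independent of $X$.
\end{Rk}

The hypotheses of \cite{BJ}, and in fact much weaker ones, do give more than
$\alpha/4$. The next result is our replacement for their main theorem.

\begin{Th}[General force]\label{Tgeneral}
Let $a\in C^2$, $F\in C^1$ and $\psi\in C^1_c$. If \eqref{eq} and \eqref{ND}
hold with $\alpha<1$, then $\rho_\psi\in H^{\alpha/3}_{loc}(\R^{N+1})$.
\end{Th}

For a force independent of $(t,x)$, we reach the bound of
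Theorem~\ref{Tcounter} at every level of smoothness.

\begin{Th}[Force depending only on $v$]\label{Tv}
Let $r\ge2$, $a\in C^r$, $F=F(v)\in C^{r-1}$ and $\psi\in C^1_c$. If \eqref{eq}
and \eqref{ND} hold with $\alpha<1$, then
\[
\rho_\psi\in H^s(\R^{N+1}),\qquad s=\frac\alpha2\,\frac r{r+1}.
\]
If moreover $F$ is constant and $a$ is polynomial, one can take $s=\alpha/2$.
\end{Th}

\begin{Rk}
Condition \eqref{ND} with $\alpha=1$ implies the same condition with any
$\alpha<1$. In that case the two theorems give all exponents below the stated
ones. By Theorem~\ref{Tcounter}, neither $\alpha/3$ nor
$\frac\alpha2\frac r{r+1}$ can be replaced by a larger exponent independent of
$M$.
\end{Rk}

Two results of \cite{BJ} survive with no loss. The first is their Theorem 2. The
second is the part of their Theorem 1 that covers the Vlasov operators
$a(v)=v$ and $a(v)=v/\sqrt{1+|v|^2}$.

\begin{Th}[Constant force, {\cite[Theorem 2]{BJ}}]\label{Tgamma}
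Let $F\ne0$ be constant, $\gamma\ge1$ an integer, $a\in C^\gamma$ and
$\psi\in C^1_c$. Assume \eqref{eq} and
\begin{equation}\label{gND}
\sum_{k=0}^{\gamma-1}|(F\cdot\nabla_v)^kb(v)\cdot\sigma|>0
\quad\text{for all }(v,\sigma)\in\R^M\times S^N.
\end{equation}
Then $\rho_\psi\in H^{1/\gamma}(\R^{N+1})$.
\end{Th}

\begin{Th}[Velocity field of full rank]\label{Trank}
Let $a,F\in C^3$ and $\psi\in C^2_c$. If \eqref{eq} holds and $Da$ has rank $N$
on $\supp\psi$, then $\rho_\psi\in H^{1/2}_{loc}(\R^{N+1})$.
\end{Th}

\begin{Rk}[What is not proved]
Under the exact hypotheses of \cite[Theorem 1]{BJ}, the critical exponent valid
for all $M$ lies between $\alpha/3$ and $\frac\alpha2\frac{N+3}{N+4}$. We
determine it only when $F=F(v)$. We also do not decide whether $\alpha/2$ is
attained for all $C^\infty$ coefficients.
\end{Rk}

\begin{Rk}[Earlier work]
To our knowledge, Theorems~\ref{Tcounter}, \ref{Tgeneral} and \ref{Tv} are new.
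The gain in Theorem~\ref{Trank} is not: G\'erard and Golse \cite{GG} obtained
half a derivative under a transversality assumption by means of a microlocal
normal form (see also \cite{Ger}). Fields $a(x,v)$ satisfying a sublevel set
condition are treated in \cite{EKM} and \cite{AGV}. The exponent is not explicit
in the former, and it decreases with the dimension in the latter.

Our tools have the following sources. The reduction to oscillatory integrals
along the force is the idea of \cite[Section 3]{BJ}. Transporting the test
function during an adjustable time comes from Golse and Saint-Raymond
\cite{GSR} and, with a force, from Han-Kwan \cite{HK}. Freezing coefficients on
windows that shrink with the frequency is classical, and is used for averaging
lemmas in \cite{EKM}. Lemma~\ref{Losc} is a variant of van der Corput's
argument. The proof of Theorem~\ref{Trank} combines the $TT^*$ method, as in
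\cite{JV,AGV}, with the dispersion of characteristics \cite{BD,HK}.
\end{Rk}

\begin{Rk}[Notations and reductions]\label{Rred}
The $L^2$ norm is denoted by $\|\cdot\|$. A hat denotes the Fourier transform in
$X$, with dual variable $Y$. Multiplying $f$ by a smooth cutoff with compact
support preserves the form of \eqref{eq}, and the coefficients can then be cut
off away from this support. Hence, in the local Theorems~\ref{Tgeneral} and
\ref{Trank}, we assume that $f,g,a,F$ have compact support. In
Theorem~\ref{Tv}, a cutoff in $v$ alone lets us assume that $F$ is either
constant or compactly supported. Finally we rename $g+f\dv_vF$ as $g$, so that in
Sections~\ref{Salpha} to \ref{Srank} the equation is
\begin{equation}\label{eqb}
b\cdot\nabla_Xf+\dv_v(Ff)=g,\qquad f,g\in L^2.
\end{equation}
\end{Rk}

Section~\ref{Scounter} contains the counterexample. Section~\ref{Salpha} derives
Theorems~\ref{Tgeneral} and \ref{Tv} from one duality estimate, which also yields
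Theorem~\ref{Tgamma} in Section~\ref{Sgamma}. Section~\ref{Srank} is devoted to
Theorem~\ref{Trank}. No earlier averaging lemma, and no lemma of \cite{BJ}, is
used.

%=====================================================================
\section{A counterexample in the $L^2$ framework}\label{Scounter}

In example \eqref{example}, a particle has a speed of order $|v_2|^{10}$. The
force makes this speed oscillate so fast that the displacement is only of order
$|v_2|^{11}$. Condition \eqref{ND} measures the speed, but the smoothing is
limited by the displacement.

\begin{Prop}\label{Pcounter}
Let $N,d,r\ge1$ be integers, $m>0$, $k>r(m+1)$ and $k\ne d$. Let $M=N+d$, write
$v=(v_1,w,v')\in\R\times\R^d\times\R^{N-1}$, and set
\[
F=(1,0,\dots,0),\qquad a(v)=(a_1(v),v'),\qquad
a_1(v)=|w|^k\cos\frac{v_1}{|w|^m},
\]
with $a_1=0$ for $w=0$. Then $a\in C^r$, and \eqref{ND} holds with $A=1$ and
$\alpha=\min(1,d/k)$.

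Let $\psi\in C_c^\infty((-1,1)^M)$ with $\psi\ge0$ and $\psi(0)>0$. For every
$s>\frac d{2(k+m)}$, there are compactly supported $f,g$ satisfying \eqref{eq}
with $\rho_\psi\notin H^s_{loc}$.
\end{Prop}

\begin{proof}\mbox{}
\step{Step 1, smoothness}
For $w\neq0$, the derivatives of $a_1$ of order $j\le r$ are
$O(|w|^{k-j(m+1)})$ on bounded sets. As $w\to0$, this is $o(|w|)$ for $j<r$ and
$o(1)$ for $j=r$. Hence $a_1\in C^r$.

\step{Step 2, non degeneracy}
Let $I$ be an interval. Fix $0<|w|\le\sqrt d$ and put $y=|w|^k$. When $v_1$ runs
over $[-1,1]$, the angle $v_1/|w|^m$ meets at most $C|w|^{-m}$ half periods of
the cosine. Therefore
\begin{align*}
\meas\{v_1\in[-1,1];\ a_1\in I\}
&\le C\meas\{\omega\in[0,\pi];\ y\cos\omega\in I\}\\
&=C\int_{I\cap(-y,y)}\frac{dz}{\sqrt{y^2-z^2}}.
\end{align*}
We integrate in $w$ in polar coordinates. With $\beta=d/k$ and $S=d^{k/2}$,
\[
\meas\{(v_1,w)\in[-1,1]^{1+d};\ a_1\in I\}
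\le C\int_{I\cap(-S,S)}\int_{|z|}^S\frac{y^{\beta-1}\,dy}{\sqrt{y^2-z^2}}\,dz.
\]
Splitting the inner integral at $y=2|z|$ bounds it by
$C|z|^{\beta-1}+C\int_{|z|}^Sy^{\beta-2}dy$. This is $O(|z|^{\alpha-1})$ since
$\beta\ne1$. The measure above is thus at most $C|I|^\alpha$.

To check \eqref{ND}, we may assume $\eps\le1/2$. If
$\sigma_1,\dots,\sigma_N$ are all smaller in modulus than a suitable $c>0$, the
set in \eqref{ND} is empty. Otherwise $|\sigma_i|\ge c$ for some $i\ge1$. The
components of $a$ depend on disjoint groups of variables. Once the other groups
are fixed, $a_i$ is confined to an interval of length $2\eps/c$, and
\eqref{ND} follows from Fubini's theorem.

\step{Step 3, an explicit solution}
Let $n=k+m$, $\kappa=d/n$ and $B(v)=|w|^n\sin(v_1/|w|^m)$. Since
$\partial_{v_1}B=a_1$, every term of
\[
h(x_1,v)=\sum_{j\ge1}j^{\kappa-s-1/2}\,
\cos\big(j(x_1-B(v))\big)\,\mathbf 1_{\{j|w|^n\le1\}}
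\]
is annihilated by $L=\partial_t+a\cdot\nabla_x+\partial_{v_1}$. The set
$\{w;\ j|w|^n\le1\}$ is a ball of measure $c_dj^{-\kappa}$. By orthogonality in
$x_1$, for each $v_1$,
\[
\int_{\R^d}\int_0^{2\pi}h^2\,dx_1\,dw=\pi c_d\sum_{j\ge1}j^{\kappa-2s-1}<\infty,
\]
because $2s>\kappa$. So the series converges in $L^2_{loc}$ and $Lh=0$. Take
$\zeta\in C_c^\infty$ equal to $1$ on $[-3\pi,3\pi]^{N+1}\times[-1,1]^M$. Then
$f=\zeta h$ and $g=hL\zeta$ satisfy \eqref{eq}.

On $[-3\pi,3\pi]^{N+1}$, the average $\rho_\psi$ equals the $2\pi$-periodic
function $\varrho(x_1)=\int h\psi\,dv$. The coefficient of $\cos(jx_1)$ in
$\varrho$ is
\[
\varrho_j=j^{\kappa-s-1/2}\int_{\{j|w|^n\le1\}}\cos(jB(v))\,\psi(v)\,dv .
\]
On the domain of integration $|jB|\le1$, so $\cos(jB)\ge\cos1>0$. It follows that
$\varrho_j\ge c\,j^{-s-1/2}$ and $\sum j^{2s}\varrho_j^2=\infty$. Hence
$\varrho\notin H^s(\R/2\pi\mathbb Z)$ and $\rho_\psi\notin H^s_{loc}$.
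\end{proof}

Example \eqref{example} is the case $N=d=m=1$, $k=10$, $r=4$.

\begin{proof}[Proof of Theorem~\ref{Tcounter}]
Take $k=d/\alpha$ if $\alpha<1$ and $k=d-1$ if $\alpha=1$, and let $m=k/r-2$.
Proposition~\ref{Pcounter} applies for large $d$, and $\frac d{2(k+m)}$ tends to
$\frac\alpha2\frac r{r+1}$ as $d\to\infty$.
\end{proof}

%=====================================================================
\section{Corrected theorems in the $L^2$ framework}\label{Salpha}

We first work at a fixed frequency $Y$, with a force $E(v)$ of class $C^1$,
bounded together with its derivative. Consider, in the sense of distributions,
\begin{equation}\label{eqY}
i(b\cdot Y)u+\dv_v(Eu)=G+\dv_vH,\qquad u,G,H\in L^2(\R^M).
\end{equation}
The term $H$ will absorb the error made in freezing a general force.

Let $V_\tau$ be the flow of $E$, and fix $0<\delta\le1$. We set
\[
\theta(\tau,v)=\int_0^\tau b(V_{\tau'}(v))\cdot Y\,d\tau',\qquad
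\Omega(v)=\sup_J\Big|\int_Je^{i\theta(\tau,v)}\,d\tau\Big|.
\]
The supremum is over the intervals $J\subset[0,\delta]$ on which
$\psi(V_\tau(v))\ne0$, and it is zero if there is none. In particular $\Omega$
vanishes outside a ball independent of $Y$ and $\delta$.

\begin{Prop}[Duality estimate]\label{Pdual}
Let $a\in C^1$ and $\psi\in C^1_c$. Every solution of \eqref{eqY} satisfies
\[
\Big|\int u\psi\,dv\Big|\le
C\,\frac{\|\Omega\|}{\delta}\big(\|u\|+\delta\|G\|+\delta^2|Y|\,\|H\|\big)
+C\delta\|H\|,
\]
where $C$ depends only on $a$, $\psi$ and a bound for $\|E\|_{C^1}$.
\end{Prop}

\begin{proof}
Let $\psi_\tau=e^{-i\theta(\tau,\cdot)}\,\psi\circ V_\tau$. Differentiating
$\psi_{\tau+\eps}=e^{-i\theta(\eps,\cdot)}\,\psi_\tau\circ V_\eps$ at $\eps=0$
gives $\partial_\tau\psi_\tau=(E\cdot\nabla_v-i\,b\cdot Y)\psi_\tau$. Hence the
$C^1_c$ functions
\[
\phi_0=\frac1\delta\int_0^\delta\psi_\tau\,d\tau,\qquad
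\phi=\int_0^\delta\Big(1-\frac\tau\delta\Big)\psi_\tau\,d\tau
\]
satisfy $(E\cdot\nabla_v-i\,b\cdot Y)\phi=\phi_0-\psi$. Testing \eqref{eqY}
against $\phi$ yields
\begin{equation}\label{dual}
\int u\psi\,dv=\int\big(u\phi_0+G\phi-H\cdot\nabla_v\phi\big)\,dv.
\end{equation}

Fix $v$. If $\eta\in C^1([0,\delta])$ vanishes wherever $\psi(V_\tau(v))$ does,
then
\begin{equation}\label{amp}
\Big|\int_0^\delta\eta\,e^{-i\theta}\,d\tau\Big|
\le\Omega(v)\Big(|\eta(\delta)|+\int_0^\delta|\eta'|\,d\tau\Big).
\end{equation}
Indeed, on each component $(c,c')$ of $\{\eta\ne0\}\cap(0,\delta)$, we integrate
by parts with the primitive $\int_c^\tau e^{-i\theta}$. This primitive is bounded
by $\Omega(v)$, and $\eta(c')=0$ unless $c'=\delta$.

We use \eqref{amp} with the three amplitudes
\[
\psi(V_\tau),\qquad(1-\tau/\delta)\,\psi(V_\tau),\qquad
(1-\tau/\delta)\,\psi(V_\tau)\,\nabla_v\theta .
\]
For $v$ in a fixed ball we have $|\partial_\tau\nabla_v\theta|\le C|Y|$ and
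$|\nabla_v\theta|\le C\delta|Y|$. We obtain
\[
|\phi_0|\le C\,\frac\Omega\delta,\qquad|\phi|\le C\,\Omega,\qquad
|\nabla_v\phi|\le C\delta|Y|\,\Omega
+\int_0^\delta|\nabla_v(\psi\circ V_\tau)|\,d\tau .
\]
The last integral has $L^2$ norm at most $C\delta$. It remains to apply the
Cauchy--Schwarz inequality in \eqref{dual}.
\end{proof}

The next lemma bounds $\Omega$ by a quantity that \eqref{ND} controls. The
restriction on the length of the interval excludes the repeated oscillations of
Section~\ref{Scounter}.

\begin{Lemma}\label{Losc}
Let $J$ be an interval of length at most $\delta$, and let
$\theta\in C^{r+1}(J,\R)$ satisfy $|\theta^{(r+1)}|\le C_0\delta^{-r-1}$. Then
\[
\Big|\int_Je^{i\theta}\,d\tau\Big|^2
\le C(r,C_0)\int_J\frac{d\tau}{\delta^{-1}+|\theta'|}.
\]
\end{Lemma}

\begin{proof}
Let $I=|\int_Je^{i\theta}|\le\delta$, which we may assume positive. By Taylor's
formula, there is a real polynomial $P$ of degree less than $r$ with
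$|\theta'-P|\le C_0/\delta$ on $J$. For $\mu>0$, let
$S_\mu=\{\tau\in J;\ |P|\le\mu\}$. The set $J\setminus S_\mu$ splits into at most
$3r$ intervals on which $P$ is monotone. On each of them we write
\[
e^{i\theta}=\frac{(e^{i\theta})'}{iP}+\frac{P-\theta'}{P}\,e^{i\theta}.
\]
The first term contributes at most $3/\mu$, by an integration by parts, and the
second at most $C_0/\mu$. So $I\le\meas S_\mu+C_1/\mu$ with $C_1=3r(3+C_0)$.

Choose $\mu=2C_1/I$. Then $\meas S_\mu\ge I/2$, and on $S_\mu$ we have
$\delta^{-1}+|\theta'|\le(1+C_0+2C_1)/I$. The lemma follows.
\end{proof}

\begin{Prop}[Estimate at one frequency]\label{Pfreq}
Let $r\ge2$, $a\in C^r$, $E\in C^{r-1}$, $\psi\in C^1_c$, and assume \eqref{ND}
with $\alpha<1$. Suppose that
\begin{equation}\label{delta}
\delta|Y|\ge1,\qquad
|(E\cdot\nabla_v)^r\,b\cdot Y|\le C_0\,\delta^{-r-1}\quad\text{on }\supp\psi .
\end{equation}
Then every solution of \eqref{eqY} satisfies
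\[
\Big|\int u\psi\,dv\Big|\le
C(\delta|Y|)^{-\alpha/2}\big(\|u\|+\delta\|G\|+\delta^2|Y|\,\|H\|\big).
\]
The constant depends on $Y$, $\delta$, $E$ only through $C_0$ and a bound for
$\|E\|_{C^1}$.
\end{Prop}

\begin{proof}
By \eqref{delta}, Lemma~\ref{Losc} applies on each interval in the definition of
$\Omega$. With $K=[-A,A]^M$, it gives
\[
\Omega(v)^2\le C\int_0^\delta
\frac{\mathbf 1_K(V_\tau(v))}{\delta^{-1}+|b(V_\tau(v))\cdot Y|}\,d\tau .
\]
We integrate in $v$. The Jacobian of $V_{-\tau}$ is bounded, so
\begin{align*}
\frac{\|\Omega\|^2}{\delta^2}\le C\int_K\frac{dv}{1+\delta|b\cdot Y|}
&=C\int_0^\infty\meas\{v\in K;\ \delta|b\cdot Y|<y\}\,\frac{dy}{(1+y)^2}\\
&\le C(\delta|Y|)^{-\alpha},
\end{align*}
by \eqref{ND} and $\alpha<1$. We insert this in Proposition~\ref{Pdual}. The term
$\delta\|H\|$ is absorbed because $\delta|Y|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tv}]
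For almost every $Y$, the function $u=\hat f(Y,\cdot)$ solves \eqref{eqY} with
$E=F$, $G=\hat g(Y,\cdot)$ and $H=0$. For $|Y|\ge1$, condition \eqref{delta}
holds with $\delta=|Y|^{-1/(r+1)}$. If $F$ is constant and $a$ is polynomial, it
holds with $\delta=1$ and any $r>\max(1,\deg a)$. In both cases
Proposition~\ref{Pfreq} gives
\[
|Y|^s|\hat\rho_\psi(Y)|\le C\big(\|\hat f(Y,\cdot)\|+\|\hat g(Y,\cdot)\|\big).
\]
Since $\rho_\psi\in L^2$, Plancherel's theorem ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgeneral}]\mbox{}
\step{Step 1, dyadic decomposition}
For dyadic $\lambda\ge8$, let $\Delta_\lambda$ be the usual smooth
Littlewood--Paley operator in $X$, with symbol supported in
$\lambda/2\le|Y|\le2\lambda$. With $f_\lambda=\Delta_\lambda f$ and
$g_\lambda=\Delta_\lambda g$, equation \eqref{eqb} gives
\[
b\cdot\nabla_Xf_\lambda+\dv_v(Ff_\lambda)=g_\lambda+\dv_ve_\lambda,\qquad
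e_\lambda=F\Delta_\lambda f-\Delta_\lambda(Ff).
\]
The kernel $k_\lambda$ of $\Delta_\lambda$ satisfies
$\int|X||k_\lambda|\,dX\le C/\lambda$, and $F$ is Lipschitz. By Young's
inequality, $\|e_\lambda\|\le C\lambda^{-1}\|f\|$.

\step{Step 2, freezing the force}
Let $\delta=\lambda^{-1/3}$. Fix a Schwartz function $\chi$ on $\R^{N+1}$ with
$\|\chi\|=1$ and $\hat\chi$ supported in the unit ball. For $z\in\R^{N+1}$, set
$\chi_z(X)=\delta^{-(N+1)/2}\chi((X-z)/\delta)$. For every $X$,
\begin{equation}\label{window}
\int|\chi_z|^2\,dz=1,\qquad
\int\Big(\delta^2|\nabla_X\chi_z|^2+\frac{|X-z|^2}{\delta^2}|\chi_z|^2\Big)dz\le C.
\end{equation}
The function $u_z=\chi_zf_\lambda$ solves
\[
b\cdot\nabla_Xu_z+\dv_v\big(F(z,v)u_z\big)=G_z+\dv_vH_z,
\]
where
\[
G_z=\chi_zg_\lambda+(b\cdot\nabla_X\chi_z)f_\lambda,\qquad
H_z=\chi_ze_\lambda+\big(F(z,v)-F(X,v)\big)u_z .
\]

\step{Step 3, summation}
Since $1/\delta\le\lambda/4$, the function $\hat u_z$ is supported in
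$\lambda/4\le|Y|\le4\lambda$. There \eqref{delta} holds with $r=2$ and
$E=F(z,\cdot)$, uniformly in $z$, and $\delta^2|Y|\le4/\delta$.
Proposition~\ref{Pfreq}, Plancherel's theorem and \eqref{window} give
\begin{align*}
\lambda^{2\alpha/3}\|\Delta_\lambda\rho_\psi\|^2
&=(\delta\lambda)^\alpha\int\Big\|\int u_z\psi\,dv\Big\|^2dz\\
&\le C\int\big(\|u_z\|^2+\delta^2\|G_z\|^2+\delta^{-2}\|H_z\|^2\big)\,dz\\
&\le C\big(\|f_\lambda\|^2+\|g_\lambda\|^2+\lambda^{-4/3}\|f\|^2\big).
\end{align*}
The sum over dyadic $\lambda\ge8$ is finite and $\rho_\psi\in L^2$. Hence
$\rho_\psi\in H^{\alpha/3}$.
\end{proof}

%=====================================================================
\section{Case of a constant force and a field of finite type}\label{Sgamma}

As in \cite{BJ}, we rely on van der Corput's lemma. Proposition~\ref{Pdual}
replaces the choice of an initial hyperplane, the separate study of the Duhamel
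term and the partition of unity with parameters used there.

\begin{Prop}[van der Corput, {\cite[p.~332]{Ste}}]\label{PvdC}
Let $k\ge2$, let $J$ be a bounded interval, and let $\theta\in C^{k+1}(J,\R)$
satisfy $|\theta^{(k)}|\ge\mu>0$. Then
$|\int_Je^{i\theta}d\tau|\le c_k\,\mu^{-1/k}$, where $c_k$ depends only on $k$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{Tgamma}]
With $E=F$ we have
\[
\partial_\tau^k\theta(\tau,v)=\big((F\cdot\nabla_v)^{k-1}b\big)(v+\tau F)\cdot Y,
\]
and $\Omega$ is supported in a fixed closed ball. By \eqref{gND}, compactness and
uniform continuity, we can fix $c>0$ and $\delta\in(0,1]$ with the following
property. For each $v$ in this ball and each $|Y|\ge1$, some
$k\in\{1,\dots,\gamma\}$ satisfies $|\partial_\tau^k\theta|\ge c|Y|$ on all of
$[0,\delta]$.

Then $\Omega(v)\le C|Y|^{-1/k}\le C|Y|^{-1/\gamma}$. For $k\ge2$ this is
Proposition~\ref{PvdC}. For $k=1$ it follows from one integration by parts, since
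$|\partial_\tau^2\theta|\le C|Y|$. Proposition~\ref{Pdual} with $H=0$ now gives
\[
|Y|^{1/\gamma}|\hat\rho_\psi(Y)|\le
C\big(\|\hat f(Y,\cdot)\|+\|\hat g(Y,\cdot)\|\big)
\]
for almost every $|Y|\ge1$, and we conclude by Plancherel's theorem.
\end{proof}

%=====================================================================
\section{Case of a velocity field of full rank}\label{Srank}

We use the same duality, now along the characteristics in $(X,v)$, so that
nothing has to be frozen.

\begin{proof}[Proof of Theorem~\ref{Trank}]
Write $Y=(Y_0,\xi)$, and let $Z_\tau$ be the flow of
$L=b\cdot\nabla_X+F\cdot\nabla_v$. By Remark~\ref{Rred}, its derivatives of
orders $1$ to $3$ are bounded for $|\tau|\le1$. It has the form
\[
Z_\tau(t,x,v)=(t+\tau,\ x+\tau a_\tau,\ V_\tau),\qquad
a_\tau(X,v)=\int_0^1a\big(V_{y\tau}(X,v)\big)\,dy .
\]

\step{Step 1, dispersion}
We have $D_va_\tau=Da(v)+O(\tau)$ uniformly. So there is $\delta\in(0,1]$ such
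that, for $|\tau|\le\delta$ and $v$ near $\supp\psi$, the matrix
$R_\tau=(D_va_\tau\,D_va_\tau^T)^{-1}D_va_\tau$ is well defined and bounded in
$C^2$. For smooth $h=h(X)$, the chain rule gives there
\begin{equation}\label{chain}
\tau\,(\nabla_xh)\circ Z_\tau=R_\tau\nabla_v(h\circ Z_\tau).
\end{equation}
Let $h,k$ be Schwartz functions of $X$, let $\tau_1,\tau_2\in[0,\delta]$ and
$\tau=\tau_1-\tau_2$. By a change of variables,
\[
\big\langle(h\psi)\circ Z_{\tau_1},(k\psi)\circ Z_{\tau_2}\big\rangle
=\iint(h\circ Z_\tau)\,\bar k\,\Psi\,dX\,dv,
\]
where $\Psi=\psi(V_\tau)\,\bar\psi\,\det DZ_{-\tau_2}$ is bounded in $C^2$. Write
$h=(1-\tau^2\Delta_x)\tilde h$, where $\Delta_x$ is the Laplacian. In the term
$\tau^2\Delta_x\tilde h$, we use \eqref{chain} and integrate by parts in $v$,
twice. No derivative falls on $k$, which does not depend on $v$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{disp}
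\big|\big\langle(h\psi)\circ Z_{\tau_1},(k\psi)\circ Z_{\tau_2}\big\rangle\big|
\le C\,\|(1-\tau^2\Delta_x)^{-1}h\|\,\|k\|.
\end{equation}

\step{Step 2, regularity in $x$}
For $0\le\tau\le\delta$, let $T_\tau h=\int_0^\tau(h\psi)\circ Z_{\tau'}\,d\tau'$.
Let $h=\sum_{j\ge0}h_j$ be an inhomogeneous Littlewood--Paley decomposition in
$x$. We apply \eqref{disp} to each pair $h_j,h_l$, with the higher frequency in
the first place. Since $\int_\R(1+4^j\tau^2)^{-1}d\tau=\pi2^{-j}$, we get
\[
\|T_\tau h\|^2\le C\sum_{j,l}2^{-\max(j,l)}\|h_j\|\|h_l\|
\le C\sum_j2^{-j}\|h_j\|^2\le C\|h\|^2_{L^2_tH^{-1/2}_x}.
\]
The function $\phi=\delta^{-1}\int_0^\delta T_\tau h\,d\tau$ satisfies
$L\phi=\delta^{-1}T_\delta h-h\psi$. Testing \eqref{eqb} against $\phi$, we find
\[
\Big|\int\rho_\psi h\,dX\Big|
=\Big|\iint\big(\delta^{-1}f\,T_\delta h+g\phi\big)\,dX\,dv\Big|
\le C(\|f\|+\|g\|)\,\|h\|_{L^2_tH^{-1/2}_x}.
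\]
Thus $\rho_\psi\in L^2_tH^{1/2}_x$. The same holds for the components of
$\rho_{a\psi}$, since each $a_i\psi$ satisfies the hypotheses made on $\psi$.

\step{Step 3, regularity in $t$}
Integrating \eqref{eqb} against $\psi$ shows that
$G=\partial_t\rho_\psi+\dv_x\rho_{a\psi}$ belongs to $L^2$. Hence
\[
|Y_0|\,|\hat\rho_\psi|^2\le
|\xi|\,|\hat\rho_{a\psi}|\,|\hat\rho_\psi|+|\hat G|\,|\hat\rho_\psi| .
\]
The right-hand side is integrable by Step 2, so $\rho_\psi\in H^{1/2}$.
\end{proof}

%=====================================================================
\end{document}
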